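\documentclass[preprint,aps,prd,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Critical coupling and scaling law of the chiral phase transition
for an arbitrary Kaluza-Klein tower in the brane world}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chiral symmetry breaking is studied for a brane fermion coupled to a bulk
Abelian gauge field. The quenched ladder Schwinger-Dyson equation is
analyzed without further approximation, for any finite or infinite number of
Kaluza-Klein (KK) modes, in the gauge with no wave function renormalization.
An exact condition for the critical coupling $\alpha_c$ is derived, and the
positive solution is shown to exist uniquely above it. We prove that the mass
obeys one of three scaling laws. If the KK exchange exceeds a threshold, it
is a power law with exponent $1/(2\sqrt{1-3\alpha_c/\pi})$. At and below the
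threshold, $\alpha_c$ is exactly $\pi/3$ and the transition is of infinite
order. For the flat and the Randall-Sundrum geometries we bound $\alpha_c$
from both sides for every number of modes. When the tower is summed
completely and many modes lie below the cut-off, the transition occurs at
the five-dimensional coupling $\alpha_5\Lambda_5=2.69\pm0.02$, whatever the
warp factor. In the warped model of Abe, Fukazawa and Inagaki the coupling
$\alpha=1/137$ breaks chiral symmetry with 43 or more modes, and does not
with 37 or fewer.
\end{abstract}

\maketitle

\section{Introduction}

Extra dimensions offer a geometric explanation of the smallness of the
electroweak scale, either through their size \cite{ADD} or through the warp
factor of the Randall-Sundrum (RS) model \cite{RS}. A gauge field which
lives in the bulk is seen on a brane as a tower of Kaluza-Klein (KK) modes.
On the infrared brane of the RS model these modes couple much more strongly
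than the zero mode \cite{bulk}. The subject of this paper is the chiral
phase transition which such a tower induces.

KK exchange is attractive in the scalar channel, and it has been used to
build models of dynamical electroweak symmetry breaking
\cite{Dob,ACDH,Rius,HTY}. For a brane fermion and a bulk Abelian field the
transition was studied by Abe, Fukazawa and Inagaki \cite{AFI}. They
estimated the critical coupling $\alpha_c$ in a local four-fermi
approximation. They also solved the ladder Schwinger-Dyson (SD) equation
numerically for up to 20 modes, with a gauge parameter tuned so that the wave
function renormalization nearly vanishes. They observed a second order
transition, and asked whether the electromagnetic coupling becomes
supercritical when there are more modes. Critical couplings were later
extracted from such solutions by assuming the critical exponent $1/2$
\cite{Abe}, and the numerical analysis was extended to Yang-Mills fields
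\cite{AI}. Analytic results exist for fermions in the bulk \cite{HTY} and for
lower-dimensional branes in an infinite bulk \cite{GGM}. We know of none for
the SD equation with a propagating KK tower on a 3-brane.

Much more is known without the tower. Quenched QED has $\alpha_c=\pi/3$
\cite{MN}, and its mass has an essential singularity there \cite{Mir}. With a
contact interaction added one has the gauged Nambu-Jona-Lasinio (NJL) model,
whose critical line and scaling laws are known \cite{GNJL,BLM}. These results
rest on a reduction to a differential equation, which is lost for massive
exchange. For kernels with the ultraviolet behavior of QCD, Roberts has
recently proved that a solution exists above the critical point and emerges
continuously \cite{Rob}. That work does not give uniqueness or critical
exponents. It also uses the compactness of the linearized operator, which
fails here because of the massless zero mode.

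In this paper we determine the phase structure of the ladder SD equation for
an arbitrary tower. In \S2 we derive uniform estimates for the KK spectrum in
the flat and warped geometries. In \S3 we obtain the exact critical
condition, Eq.~(\ref{crit}), and compare it with the four-fermi
approximation. In \S4 we treat the nonlinear equation and prove the scaling
laws (\ref{scal}). In \S5 we bound $\alpha_c$ for every number of modes,
Eq.~(\ref{main}), and answer the question of Ref.~\cite{AFI}. No equation is
solved numerically; the decimals we derive are values of elementary
expressions.

\section{Induced gauge interaction on the brane}

We take the model of Ref.~\cite{AFI}. A massless Dirac fermion is confined to
a brane at a fixed point of $S^1/Z_2$, the gauge field is five-dimensional,
and gravity is a fixed background. Apart from gauge fixing, the
four-dimensional Lagrangian is
\begin{equation}
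{\cal L}=\sum_n\left[-\frac14F^{(n)}_{\mu\nu}F^{(n)\mu\nu}
+\frac12M_n^2A^{(n)}_\mu A^{(n)\mu}\right]
+\bar\psi\gamma^\mu\Big(i\partial_\mu
+e\sum_n\sqrt{w_n}\,A_\mu^{(n)}\Big)\psi ,
\end{equation}
with $M_0=0$, $w_0=1$ and $\alpha=e^2/4\pi$. At Euclidean momentum squared
$z$ the transverse propagator on the brane is
\begin{equation}
D(z)=\sum_n\frac{w_n}{z+M_n^2}.
\label{D}
\end{equation}
In \S3 and \S4 we assume only that
\begin{equation}
0<M_1\le M_2\le\cdots,\qquad w_n>0,\qquad
0<\sum_{n\ge1}\frac{w_n}{M_n^2}<\infty .
\label{ass}
\end{equation}

We denote the cut-off on the brane by $\Lambda$, and the number of excited
modes with $M_n\le\Lambda$ by $N_{KK}$. The \emph{truncated} tower, used in
Ref.~\cite{AFI}, omits the heavier modes. The \emph{complete} tower keeps
them. The geometry will enter through the counting function
${\cal N}(M)=\sum_{M_n\le M}w_n$ of the complete tower. We now show that
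\begin{equation}
-d_-\le{\cal N}(M)-cM\le d_+\qquad(M\ge0)
\label{count}
\end{equation}
with explicit constants $c>0$ and $d_\pm\ge0$.

\subsection{KK modes in flat extra dimension}

For radius $R$ we have $M_n=n/R$ and a common weight $w_n=w$ for $n\ge1$.
Reference~\cite{AFI} takes $w=1$, while normalized orbifold modes give $w=2$
\cite{AI}. We allow both. Since ${\cal N}(M)=1+w\lfloor MR\rfloor$,
Eq.~(\ref{count}) holds with
\begin{equation}
c=wR,\qquad d_-=w-1,\qquad d_+=1 .
\label{cflat}
\end{equation}

\subsection{KK modes in warped extra dimension}

We write the RS metric as
$ds^2=(k\zeta)^{-2}(\eta_{\mu\nu}dx^\mu dx^\nu-d\zeta^2)$. The ultraviolet
(UV) brane is at $\zeta_0=1/k$ and the infrared (IR) brane at
$\zeta_1=e^\ell/k$. In the notation of Ref.~\cite{AFI} they are the $y=0$ and
$y=1/2$ branes, and $\ell=kb_0/2$. Let $\zeta_*$ be the position of the
fermion and $\Delta=\zeta_1-\zeta_0$. The modes obey \cite{bulk}
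\begin{equation}
\zeta\,(\chi_n'/\zeta)'=-M_n^2\chi_n,\qquad
\chi_n'(\zeta_0)=\chi_n'(\zeta_1)=0,\qquad
\int_{\zeta_0}^{\zeta_1}\frac{d\zeta}{\zeta}\chi_n^2=\ell ,
\end{equation}
and $w_n=\chi_n(\zeta_*)^2$.

We put $J_0(x)+iY_0(x)=\sqrt{\rho(x)}\,e^{i\theta(x)}$. Then
$\theta(0)=-\pi/2$ and $\theta'=2/(\pi x\rho)$, while $x\rho\to2/\pi$ and
$\theta-x\to-\pi/4$ as $x\to\infty$. Nicholson's formula
$\rho=(8/\pi^2)\int_0^\infty K_0(2x\sinh s)\,ds$ \cite{Wat} becomes, with
$\sinh s=e^\sigma$,
\begin{equation}
\rho(e^t)=\frac4{\pi^2}\int_{\mathbb R^2}d\sigma\,d\tau\,
\frac{\exp(-e^{t+\sigma+\tau}-e^{t+\sigma-\tau})}{\sqrt{1+e^{-2\sigma}}} .
\end{equation}
The integrand is log-concave in $(t,\sigma,\tau)$, and marginals of
log-concave functions are log-concave \cite{Pre}. Thus $\ln\rho$ is
decreasing and concave in $\ln x$. This has two consequences. First,
$\ln(x\rho)$ is concave with a finite limit at infinity, so it is
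nondecreasing. Hence $\theta'\ge1$, and $\theta-x$ increases from $-\pi/2$ to
$-\pi/4$. Second, the ratio $r(M)=\rho(M\zeta_1)/\rho(M\zeta_0)<1$ is
nonincreasing in $M$, with limit $e^{-\ell}$.

An excited mode has the form $\chi=\zeta Z'(M\zeta)$, where
$Z\propto\sqrt\rho\,\sin[\theta-\theta(M\zeta_0)]$ is a Bessel function of
order zero which must vanish on both branes. The masses are therefore given
by
\begin{equation}
\Phi(M_n)=n\pi,\qquad \Phi(M)\equiv\theta(M\zeta_1)-\theta(M\zeta_0),\qquad
0\le\Phi(M)-M\Delta\le\frac\pi4 .
\label{Phi}
\end{equation}
The identity $xZ'^2=[x^2(Z^2+Z'^2)/2+xZZ']'$ turns the normalization into
$\chi(\zeta_1)^2-\chi(\zeta_0)^2=2\ell$. At the zeros of $Z$ we have
$\chi^2\propto1/\rho$. Hence $w_n=w(M_n)$, where $w=2\ell/(1-r)$ on the IR
brane and $w=2\ell r/(1-r)$ on the UV brane. In both cases
\begin{equation}
w(M)=2\ell\,\frac{d\theta(M\zeta_*)}{d\Phi},\qquad
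w(M)\searrow\bar w\equiv\frac{2\ell\zeta_*}{\Delta}\quad(M\to\infty).
\end{equation}
More than $M\Delta/\pi-1$ excited modes have mass at most $M$, so
${\cal N}(M)\ge1+\bar w(M\Delta/\pi-1)$. Since $w$ is nonincreasing, we also
have
\[
{\cal N}(M)-1\le\frac1\pi\int_0^{\Phi(M)}w\,d\Phi
=\frac{2\ell}\pi\Big[\theta(M\zeta_*)+\frac\pi2\Big]
\le\frac{2\ell}\pi\Big[M\zeta_*+\frac\pi4\Big].
\]
Thus Eq.~(\ref{count}) holds on either brane, for every $\ell>0$, with
\begin{equation}
c=\frac{2\ell\zeta_*}{\pi},\qquad d_-=\max(\bar w-1,0),\qquad
d_+=1+\frac\ell2 .
\label{cwarp}
\end{equation}

\section{Critical coupling beyond the local four-fermi approximation}

We write the inverse Euclidean fermion propagator as $iA\,p\!\!\!/+B$. As in
Ref.~\cite{AFI}, the vertex and the gauge propagator are bare, and the
fermion momentum is cut off at $\Lambda$. For a bare vertex the
Ward-Takahashi identity requires $A=1$. We impose this exactly by means of
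the nonlocal gauge of Ref.~\cite{KM} (see Appendix A). We set $\Lambda=1$,
$x=p^2$, $y=q^2$ and $\lambda=3\alpha/\pi$. The SD equation is then
\begin{equation}
B(x)=\frac\lambda4\int_0^1dy\,K(x,y)F(y),\qquad
F(y)=\frac{yB(y)}{y+B(y)^2}.
\label{SD}
\end{equation}
Here $K(x,y)=\langle V((p-q)^2)\rangle$ is the four-dimensional angular
average of
\begin{equation}
V(z)=\sum_nw_nv(z,M_n),\qquad
v(z,M)=\frac2{z+M^2}-\int_0^1\frac{2s\,ds}{z+M^2/s}.
\label{V}
\end{equation}
We have $v(z,0)=1/z$. For $M>0$ we differentiate under the integral and use
$z+M^2\le z+M^2/s\le(z+M^2)/s$. This gives
\begin{equation}
1\le(z+M^2)v\le\frac43,\qquad(-\partial_z)^jv>0,\qquad
\partial_Mv<0,\qquad\partial_z^2(zv)<0 .
\label{vprop}
\end{equation}

We separate the zero mode by writing $V=1/z+V_{KK}$ and $K=K_\gamma+W$, with
$K_\gamma(x,y)=1/\max(x,y)$. By Eq.~(\ref{ass}), $V_{KK}$ and its derivative
are bounded. So $W$ is positive and continuous on $[0,1]^2$, and
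$W(x,y)-W(0,y)=O(\sqrt x)$ uniformly in $y$. The last inequality in
Eq.~(\ref{vprop}) says that $v$ is superharmonic in four dimensions. Its
spherical means decrease with the radius, so $W$ is nonincreasing in each
argument. Together with Jensen's inequality this yields
\begin{equation}
V_{KK}(x+y)\le W(x,y)\le V_{KK}(\max(x,y)).
\label{Wb}
\end{equation}

We write $(f,g)=\int_0^1fg\,dx$, and $\|\cdot\|$ for the operator norm on
$L^2(0,1)$. Hardy's inequality gives $\|K_\gamma\|=4$. In \S4 we show that
the transition of Eq.~(\ref{SD}) occurs at
\begin{equation}
\lambda_c=\frac{3\alpha_c}\pi=\frac4{\|K\|}\le1 .
\label{lc}
\end{equation}
To evaluate it we sum the zero-mode ladder exactly, in the manner of the
Birman-Schwinger principle \cite{RSi}.

Let $\lambda=1-\omega^2$, where $\omega$ may be complex with
$|{\rm Re}\,\omega|<1$. The function $P=\frac\lambda4K_\gamma f$ is the
solution of
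\begin{equation}
(x^2P')'=-\frac\lambda4f,\qquad x^2P'\big|_{x\to0}=0,\qquad
(xP)'\big|_{x=1}=0 .
\label{ode}
\end{equation}
We define
\begin{equation}
\eta_\omega(x)=x^{-(1-\omega)/2},\qquad
u_\omega=\frac{(1+\omega)\eta_{-\omega}-(1-\omega)\eta_\omega}{2\omega}.
\end{equation}
Both are analytic in $\omega$ and positive for real $\omega$. Direct
integration gives $(1-\frac\lambda4K_\gamma)\eta_\omega=(1+\omega)/2$, and
hence $(1-\frac\lambda4K_\gamma)u_\omega=0$. For continuous $S$ we put
\begin{equation}
R_\omega S(x)=S(x)+\frac{1-\omega}2\left[u_\omega(x)\int_0^x\eta_\omega S\,dy
+\eta_\omega(x)\int_x^1u_\omega S\,dy\right].
\label{R}
\end{equation}
Using Eq.~(\ref{ode}) and the Wronskian
$x^2(u_\omega\eta_\omega'-u_\omega'\eta_\omega)=(1+\omega)/2$, we find
$(1-\frac\lambda4K_\gamma)R_\omega S=S$. For $0<\omega<1$ the function
$R_\omega S$ is square integrable, so $R_\omega$ is the inverse of
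$1-\frac\lambda4K_\gamma$ on $L^2$.

The operator $T_\omega=\frac\lambda4WR_\omega$ is compact on $C[0,1]$ and
analytic in $\omega$. For $0\le\omega<1$ it maps nonzero nonnegative
functions to strictly positive ones. By the Krein-Rutman theorem \cite{KR},
its spectral radius $\Theta(\omega)$ is an algebraically simple eigenvalue,
with positive right and left eigenvectors. This eigenvalue and its projector
are therefore analytic in a complex neighborhood of each such $\omega$
\cite{RSi}.

For $0<\omega<1$, $T_\omega$ has the same nonzero eigenvalues as the
self-adjoint operator $\frac\lambda4R_\omega^{1/2}WR_\omega^{1/2}$. Thus
\begin{equation}
\Theta=\max_f\frac{\frac\lambda4(f,Wf)}{(f,(1-\frac\lambda4K_\gamma)f)},
\label{var}
\end{equation}
and the maximum is attained at a positive $f$. For $\lambda<1$ it follows
that $\lambda\le\lambda_c$ if and only if $\Theta\le1$. It also follows that
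$\Theta/\lambda$ is nondecreasing in $\lambda$, so that $d\Theta/d\lambda>0$,
and that $\Theta\to0$ as $\lambda\to0$. We arrive at the exact critical
condition
\begin{equation}
\begin{array}{lll}
\text{(I)}&\Theta(0)>1:\quad&\alpha_c=\frac\pi3(1-\omega_c^2),
\text{ with $\omega_c$ the unique root of $\Theta=1$ in }(0,1);\\[2pt]
\text{(II)}&\Theta(0)<1:&\alpha_c=\frac\pi3;\\[2pt]
\text{(III)}\ &\Theta(0)=1:&\alpha_c=\frac\pi3 .
\end{array}
\label{crit}
\end{equation}
In cases II and III we put $\omega_c=0$.

Next we bound $\Theta$ explicitly. For a lower bound we take $f=\eta_\omega$
in Eq.~(\ref{var}), which makes the denominator equal to 1. We then use
Eq.~(\ref{Wb}) and Jensen's inequality. The weight $\eta_\omega dx$ has total
mass $2/(1+\omega)$ and mean $(1+\omega)/(3+\omega)$.

For an upper bound, let $1_t$ be the indicator function of $[0,t]$. For
$f\ge0$, Eq.~(\ref{Wb}) gives
\[
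(f,Wf)\le V_{KK}(1)(1,f)^2+\int_0^1dt\,|V_{KK}'(t)|\,(1_t,f)^2 .
\]
The Schwarz inequality gives
$(1_t,f)^2\le(1_t,R_\omega1_t)(f,R_\omega^{-1}f)$, and Eq.~(\ref{R}) gives
\[
(1_t,R_\omega1_t)=\frac1\omega\left[t-
\Big(\frac{1-\omega}{1+\omega}\Big)^2t^{1+\omega}\right].
\]
After an integration by parts, the two bounds read
\begin{equation}
\frac{1-\omega}{1+\omega}V_{KK}\Big(\frac{2+2\omega}{3+\omega}\Big)
\le\Theta(\omega)\le
\frac{1-\omega^2}{4\omega}\int_0^1dt\,V_{KK}(t)
\left[1-\frac{(1-\omega)^2}{1+\omega}t^\omega\right].
\label{Thb}
\end{equation}
In the limit $\omega\to0$ they become
\begin{equation}
V_{KK}(2/3)\le\Theta(0)\le\frac14\int_0^1dt\,V_{KK}(t)(3-\ln t).
\label{Th0}
\end{equation}

The local four-fermi approximation replaces $V_{KK}$ by the constant
$V_{KK}(0)=\frac43\sum_{n\ge1}w_n/M_n^2$. Both bounds in Eq.~(\ref{Thb}) then
equal $V_{KK}(0)(1-\omega)/(1+\omega)$, and $\Theta=1$ is the critical line of
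the gauged NJL model \cite{GNJL}. The true $V_{KK}$ is strictly decreasing.
So whenever this approximation predicts a critical coupling below $\pi/3$,
the prediction is strictly too low.

The difference can be qualitative. For the flat model of Ref.~\cite{AFI} with
$w=1$, $R\Lambda=1$ and one excited mode, Eqs.~(\ref{vprop}) and (\ref{Th0})
give
\begin{equation}
\Theta(0)\le\frac13\int_0^1dt\,\frac{3-\ln t}{1+t}
=\ln2+\frac{\pi^2}{36}<0.97 .
\label{one}
\end{equation}
This model belongs to case II. Its critical coupling is exactly that of QED,
and the shift to $1.03$ found in the four-fermi approximation is absent. If
the same tower is summed completely, then
$V_{KK}(2/3)>\sum_{n=1}^5(n^2+2/3)^{-1}>1$ and the model belongs to case I.
So does any model on the IR brane with $kb_0\ge\pi$ and $M_1\le\Lambda$,
because $V_{KK}(2/3)\ge3w_1/5$ and $w_1>kb_0$.

All three cases occur in the complete flat tower with $w=2$. There $W$, and
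hence $\Theta(0)$, increases strictly and continuously with $R$. Convexity
gives $v\ge4/(3M^2)-3z/(2M^4)$, so Eq.~(\ref{Th0}) implies
\[
\frac{4\pi^2}9R^2-\frac{\pi^4}{45}R^4\le\Theta(0)\le\frac{4\pi^2}9R^2 .
\]
Case III is thus realized at a single radius $R_*$, with
$0.47<R_*\Lambda<0.52$.

\section{Analytic study of the Schwinger-Dyson equation}

We now turn to the nonlinear equation (\ref{SD}). For every real $B$ we have
$|F(y)|\le\sqrt y/2$. Also $K(x,y)\sqrt y$, as an integrable function of $y$,
depends continuously on $x\in[0,1]$. The right-hand side of Eq.~(\ref{SD})
therefore maps $C[0,1]$ continuously into an equicontinuous set, bounded by
some constant $B_{\max}$.

First let $\lambda\le\lambda_c$. A real solution satisfies
$(F,B)=\frac\lambda4(F,KF)\le(F,F)$. But $F(B-F)=yB^4/(y+B^2)^2\ge0$, so
$B=0$.

Next let $\lambda>\lambda_c$. For small $\delta>0$ the restriction of
$\frac\lambda4K$ to $[\delta,1]$ has norm $\mu>1$. It has a continuous
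positive kernel, and so a continuous positive eigenfunction $\varphi$ with
eigenvalue $\mu$. Consider the closed convex set of continuous functions with
$0\le B\le B_{\max}$ on $[0,1]$ and $B\ge\epsilon\varphi$ on $[\delta,1]$. As
a function of $B$, $F$ first rises and then falls, so its minimum over
$[\epsilon\varphi,B_{\max}]$ is at an end point. For small $\epsilon$ this
gives $F\ge\epsilon\varphi/\mu$ on $[\delta,1]$. The set is then mapped into
itself, and Schauder's theorem provides a solution. Any nonzero nonnegative
solution is strictly positive and nonincreasing, because $K$ is.

For uniqueness we use Thompson's metric \cite{Tho}. Suppose that two positive
solutions have $t=\max|\ln(B_1/B_2)|>0$. Since
\[
\left|\frac{\partial\ln F}{\partial\ln B}\right|=\frac{|y-B^2|}{y+B^2}<1
\qquad(y>0),
\]
we have $e^{-t}F_2<F_1<e^tF_2$. Equation (\ref{SD}) then gives
$e^{-t}B_2<B_1<e^tB_2$ on all of $[0,1]$, a contradiction.

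Thus there is no symmetry breaking solution for $\alpha\le\alpha_c$, and
there is exactly one positive solution for $\alpha>\alpha_c$. We take
$m=B(0)=\max B$ as the order parameter. As $\lambda\downarrow\lambda_c$ the
solutions are equicontinuous, and every limit point solves Eq.~(\ref{SD}) at
$\lambda_c$. Hence $m\to0$ and the transition is continuous.

To find how $m$ vanishes we derive a sum rule. For complex $\omega$ near
$\omega_c$ we define
\begin{equation}
S_\omega=(1-\Theta)(1-T_\omega)^{-1}\frac\lambda4Wu_\omega,\qquad
\Psi_\omega=(1-\Theta)u_\omega+R_\omega S_\omega .
\end{equation}
The factor $1-\Theta$ cancels the simple pole of the resolvent, so $S_\omega$
is analytic. At $\omega_c$ it is positive. Indeed, it is a positive Neumann
series in case II, and the projection of a positive function onto the
leading eigenvector in cases I and III. By construction
\[
\Big(1-\frac\lambda4K_\gamma\Big)\Psi_\omega=S_\omega
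=\frac\lambda4W\Psi_\omega ,
\]
so $\Psi_\omega=\frac\lambda4K\Psi_\omega$. This solution of the linear
equation need not be square integrable, but $|\Psi_\omega|$ and
$K|\Psi_\omega|$ are integrable. We may therefore multiply Eq.~(\ref{SD}) by
$\Psi_\omega$, integrate, and exchange the integrations. The result is the
exact relation
\begin{equation}
(\Psi_\omega,G)=0,\qquad G(x)\equiv B-F=\frac{B^3}{x+B^2}\le\frac{m^3}{x+m^2}.
\label{sum}
\end{equation}

Since $G$ is concentrated near $x\sim m^2$, we need $\Psi_\omega$ at small
$x$. Let $\Omega(\omega)=\frac{1-\omega}2(u_\omega,S_\omega)$, so that
$\Omega(\omega_c)>0$. Equation (\ref{R}) can be rearranged as
\[
R_\omega S_\omega-\Omega\,\eta_\omega=S_\omega+\frac\lambda{2\omega}
\int_0^x\frac{dy}{\sqrt{xy}}\sinh\Big(\frac\omega2\ln\frac yx\Big)S_\omega(y).
\]
The right-hand side is bounded uniformly in $x$ and in $\omega$ near
$\omega_c$. Hence $\Psi_\omega=c_+\eta_\omega+c_-\eta_{-\omega}+O(1)$, where
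\begin{equation}
c_+=\Omega-\frac{(1-\Theta)(1-\omega)}{2\omega},\qquad
c_-=\frac{(1-\Theta)(1+\omega)}{2\omega}.
\end{equation}

We also need the shape of $G$. Subtracting Eq.~(\ref{SD}) at $x=0$, we find
that $b_m(t)=B(m^2t)/m$ obeys
\begin{equation}
b_m(t)=1-\frac\lambda4\int_0^tds\Big(1-\frac st\Big)
\frac{b_m(s)}{s+b_m(s)^2}+O(m\sqrt t).
\end{equation}
The last term is the contribution of $W$, estimated with $F\le m$. The
integrand is at most $1/(2\sqrt s)$, so $b_m\ge1/2$ on a fixed interval next
to $t=0$. The integrand is then uniformly Lipschitz in $b_m$. Gronwall's
inequality, applied to the difference of two solutions, shows that $b_m$
converges locally uniformly as $\lambda\downarrow\lambda_c$. Now
\begin{equation}
(\eta_\omega,G)=m^{2+\omega}I_m(\omega),\qquad
I_m(\omega)=\int_0^{1/m^2}dt\,t^{-(1-\omega)/2}\frac{b_m^3}{t+b_m^2},
\end{equation}
and the last factor is at most $1/(1+t)$. By dominated convergence $I_m$
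tends to an analytic function $I$, locally uniformly in
$|{\rm Re}\,\omega|<1$. This function is positive on the real axis. Since
$(1,G)\le m^3\ln(1+m^{-2})$, the sum rule becomes
\begin{equation}
c_+m^{\omega}I_m(\omega)+c_-m^{-\omega}I_m(-\omega)=O(m|\ln m|).
\label{match}
\end{equation}

In case I, $\omega\to\omega_c\in(0,1)$ and $c_+\to\Omega(\omega_c)$. The error
is then negligible compared with the first term, and
\begin{equation}
m^{2\omega}=\left[\frac{(1+\omega)I(-\omega)}{2\omega\,\Omega\,I(\omega)}
\frac{d\Theta}{d\lambda}\right]_{\omega_c}(\lambda-\lambda_c)(1+o(1)).
\end{equation}
This implies $(\omega-\omega_c)\ln m\to0$, so we may replace $\omega$ by
$\omega_c$ on the left.

In cases II and III we have $\omega=i\nu$ with $\nu=\sqrt{\lambda-1}\to0$.
Equation (\ref{match}) will fix the phase $m^{2i\nu}$, so we first select its
branch. The function $P=\frac\lambda4K_\gamma F$ satisfies $0<P\le B$, and
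hence $F\ge(1-m^2/x)P$. By Eq.~(\ref{ode}), $h=\sqrt x\,P$ obeys
\[
\frac{d^2h}{d(\ln x)^2}+\frac14\Big(\nu^2-\frac{\lambda m^2}x\Big)h\le0 .
\]
For $0<\epsilon<1$ the bracket is at least $(1-\epsilon)\nu^2$ on the
interval $\lambda m^2/(\epsilon\nu^2)\le x\le1$. Since $h$ has no zero,
Sturm's comparison theorem bounds the length of this interval in $\ln x$ by
$2\pi/(\nu\sqrt{1-\epsilon})$. Letting $\nu\to0$ and then $\epsilon\to0$, we
get
\begin{equation}
\limsup\ \nu|\ln m|\le\pi .
\label{sturm}
\end{equation}

Let $\Gamma_m(\omega)=-c_-I_m(-\omega)/[c_+I_m(\omega)]$. In case II this
function is analytic at $\omega=0$, with $\Gamma_m(0)=1$, and $1/c_+=O(\nu)$.
In case III the coefficients $c_\pm$ are analytic and real at $\omega=0$,
where their sum is $\Omega(0)>0$. Equation (\ref{match}) forces
$|c_+(0)|=|c_-(0)|$. So both equal $\Omega(0)/2$, and $\Gamma_m(0)=-1$. In
either case $\Gamma_m$ is real on the real axis and converges uniformly near
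$\omega=0$. Therefore, with a real constant $\beta$,
\begin{equation}
m^{2i\nu}=\pm\left[1+2i\beta\nu+o(\nu)\right]+O(m|\ln m|/|c_+|).
\label{phase}
\end{equation}

In case II the last term is $o(\nu)$, and $\ln m=-j\pi/\nu+\beta+o(1)$ with an
integer $j$. Since $m\to0$ we have $j\ge1$, and Eq.~(\ref{sturm}) gives $j=1$.
In case III we first deduce $m^{2i\nu}\to-1$. By Eq.~(\ref{sturm}) this means
$\nu|\ln m|\to\pi/2$. The last term of Eq.~(\ref{phase}) is then again
$o(\nu)$, and $\ln m=-\pi/(2\nu)+\beta+o(1)$.

We conclude that, for every tower obeying Eq.~(\ref{ass}), there is a
constant $0<C<\infty$ such that, as $\alpha\downarrow\alpha_c$,
\begin{equation}
\frac m\Lambda=C\,(1+o(1))\times
\begin{cases}
(\alpha/\alpha_c-1)^{1/(2\sqrt{1-3\alpha_c/\pi})}&\text{(I)},\\[2pt]
\exp\big[-\pi/\sqrt{\alpha/\alpha_c-1}\,\big]&\text{(II)},\\[2pt]
\exp\big[-\pi/\big(2\sqrt{\alpha/\alpha_c-1}\,\big)\big]\quad&\text{(III)}.
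\end{cases}
\label{scal}
\end{equation}
These functional forms are known for a contact interaction
\cite{Mir,GNJL,BLM}. Equation (\ref{scal}) shows that they hold for the
nonlocal kernel, however light the KK modes are, and that $\Theta(0)$ decides
among them. The exponent in case I always exceeds the value $1/2$ assumed in
Ref.~\cite{Abe}. It is close to $1/2$ when $\alpha_c$ is small, and it
diverges as $R\downarrow R_*$. In the one-mode flat model of Eq.~(\ref{one})
the mass vanishes faster than any power, so that transition is of infinite
order.

\section{Dependence on the number of KK modes}

For many light modes we can do better than Eq.~(\ref{Thb}) by comparing the
tower with a continuum. Let $M_*=\infty$ for the complete tower and $M_*=1$
for the truncated one. From
$v(z,M_n)=\int_{M_n}^\infty dM\,(-\partial_Mv)$ we have
\[
V(z)=\int_0^\infty dM\,{\cal N}(\min(M,M_*))\,(-\partial_Mv).
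\]
The weight $-\partial_Mv$ is positive and its integral is $1/z$. We write the
dimensionless value of $c$ as $c\Lambda$. Equation (\ref{count}) then gives
\begin{equation}
-\frac{d_-}z\le V(z)-c\Lambda V_*(z)\le\frac{d_+}z,\qquad
V_*(z)=\int_0^{M_*}dM\,v(z,M).
\label{comp}
\end{equation}

Let $K_*=\langle V_*\rangle$ and $\kappa=\|K_*\|$. The number $\kappa$ does not
depend on the geometry. Pointwise inequalities between positive kernels carry
over to their norms, so
\begin{equation}
\kappa c\Lambda-4d_-\le\frac{4\pi}{3\alpha_c}\le\kappa c\Lambda+4d_+ .
\label{asy}
\end{equation}
In Appendix B we show that $\kappa_-<\kappa<\kappa_+$, where
\begin{equation}
(\kappa_-,\kappa_+)=
\begin{cases}
(2.435,\ 2.451)&\text{(complete tower)},\\
(1.428,\ 1.535)&\text{(truncated tower)}.
\end{cases}
\label{kap}
\end{equation}
The lower values come from positive trial functions with
$(f,K_\gamma f)<2.52\,(f,f)$. Inserting the same functions into
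Eq.~(\ref{comp}), we obtain for every radius, warp factor and cut-off
\begin{equation}
\kappa_-c\Lambda-2.52\,d_-\ \le\ \frac{4\pi}{3\alpha_c}\ \le\
\kappa_+c\Lambda+4d_+ ,
\label{main}
\end{equation}
with $c$ and $d_\pm$ given by Eq.~(\ref{cflat}) or (\ref{cwarp}).

On the IR brane $\bar w=kb_0/(1-e^{-kb_0/2})\ge2$, both $d_\pm$ are at most
$\bar w$, and $c\Lambda=\bar w(N_{KK}+O(1))$ by Eq.~(\ref{Phi}). Hence,
uniformly in $kb_0$,
\begin{equation}
\alpha_c=\frac{4\pi}{3\kappa}\,\frac1{\bar wN_{KK}}
\left[1+O\Big(\frac1{N_{KK}}\Big)\right].
\label{largeN}
\end{equation}
The flat case follows on replacing $\bar w$ by $w$. Power counting suggests
that the product $\alpha N_{KK}$ is the relevant coupling \cite{ACDH}.
Equations (\ref{asy})--(\ref{largeN}) supply the coefficient and the error.

The result is simplest in five-dimensional terms. Let $\alpha_5=\alpha L$,
where $L$ is the proper distance between the fixed points, and let
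$\Lambda_5$ be the proper cut-off. In the warped case $L=\ell/k$ and
$\Lambda_5=k\zeta_*\Lambda$. In the flat case with $w=2$, $L=\pi R$ and
$\Lambda_5=\Lambda$. In both cases $\alpha c\Lambda=2\alpha_5\Lambda_5/\pi$.
For the complete tower and $N_{KK}\to\infty$ we find
\begin{equation}
(\alpha_5\Lambda_5)_c\to\frac{2\pi^2}{3\kappa},\qquad
2.684<\frac{2\pi^2}{3\kappa}<2.703 .
\label{univ}
\end{equation}
The warp factor has dropped out. In this regime the enhancement of symmetry
breaking on the IR brane is fully accounted for by the relation between
$(\alpha,\Lambda)$ and $(\alpha_5,\Lambda_5)$.

We can now decide when $\alpha=1/137$, for which $4\pi/(3\alpha)=573.9$, is
supercritical. The warped models of Ref.~\cite{AFI} have a truncated tower on
the IR brane, with $k=\Lambda$ and the heaviest mode at the cut-off. Then
$c\Lambda=2\ell e^\ell/\pi$, and Eq.~(\ref{Phi}) gives
\[
(N_{KK}-\tfrac14)\pi\le e^\ell-1\le N_{KK}\pi .
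\]
The upper bound in Eq.~(\ref{main}) increases with $\ell$, and so does the
lower bound for $\ell\ge2$. For $N_{KK}\le37$ we have $\ell<4.7643$ and
$c\Lambda<355.7$, so the upper bound is below $560$. For $N_{KK}\ge43$ we have
$\ell>4.9075$. At this value $c\Lambda>422.6$ and $d_-<8.9$, so the lower
bound is above $581$. Therefore
\begin{equation}
\alpha_c>\frac1{137}\quad(N_{KK}\le37),\qquad
\alpha_c<\frac1{137}\quad(N_{KK}\ge43).
\end{equation}
Further values are collected in Table \ref{tab}.

For $kb_0=24\pi$, which generates the electroweak hierarchy, a much lower
cut-off is enough. On the IR brane $c=24\zeta_1$, $d_-<74.4$ and $d_+<19.85$.
For the complete tower, Eq.~(\ref{main}) shows that $\alpha=1/137$ is
subcritical if $\Lambda\le8.4\,ke^{-\ell}$ and supercritical if
$\Lambda\ge13.1\,ke^{-\ell}$. The latter value corresponds to $N_{KK}=4$.

\section{Conclusion}

We have analyzed the ladder SD equation of a brane fermion for a general KK
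tower. It has a unique positive solution above the critical coupling, and no
nonzero solution at or below it. One number, $\Theta(0)$, determines the type
of the transition. If $\Theta(0)\le1$, the tower leaves the critical coupling
of QED unchanged and the mass has an essential singularity. If $\Theta(0)>1$,
the critical coupling is lowered and the mass follows a power law whose
exponent depends only on $\alpha_c$.

For the flat and RS geometries we have bounded $\alpha_c$ for all $N_{KK}$. At
large $N_{KK}$ the bounds fix it to within $0.4\%$ for the complete tower and
$4\%$ for the truncated one; they are wider when there are few modes. They
show that the electromagnetic coupling does become supercritical in the
warped model, as Ref.~\cite{AFI} suggested, and they locate the onset between
38 and 43 modes.

These statements concern the quenched ladder equation, in the gauge $A=1$ and
with a sharp cut-off on the fermion momentum. The constants depend on the
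cut-off prescription, as Eq.~(\ref{kap}) illustrates. By Eq.~(\ref{univ}) the
five-dimensional coupling at the transition is of order one even when
$\alpha$ is small. Vacuum polarization and vertex corrections are thus not
parametrically suppressed, and their effect remains to be determined.

\appendix
\section{Nonlocal gauge fixing}

The brane current couples to a single four-dimensional field, the sum of the
KK modes, and the longitudinal part of its propagator is a gauge choice. We
recall the construction of Ref.~\cite{KM}, which was applied to extra
dimensions in Refs.~\cite{HTY,GGM}. With $Q=p-q$ and $z=Q^2$, we write the
propagator as $D(z)\delta_{\mu\nu}-H(z)Q_\mu Q_\nu/z$. Let $\vartheta$ be the
angle between $p$ and $q$, so that
$(p\cdot Q)(q\cdot Q)=z\,p\cdot q-xy\sin^2\vartheta$. The Dirac traces of the
ladder equation give
\begin{align}
A(x)&=1+\frac\alpha{4\pi x}\int_0^{\Lambda^2}\frac{yA\,dy}{yA^2+B^2}
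\left\langle(2D+H)\,p\cdot q-\frac{2Hxy\sin^2\vartheta}z\right\rangle,\\
B(x)&=\frac\alpha{4\pi}\int_0^{\Lambda^2}\frac{yB\,dy}{yA^2+B^2}
\langle4D-H\rangle ,
\end{align}
where $\langle\cdots\rangle=\frac2\pi\int_0^\pi d\vartheta\,
\sin^2\vartheta\,(\cdots)$.

An integration by parts shows that
$\langle f(z)\,p\cdot q\rangle=-\frac23xy\langle f'(z)\sin^2\vartheta\rangle$.
The first average therefore vanishes if $2D'+H'+3H/z=0$. This is solved by
\begin{equation}
H(z)=-2D(z)+6\int_0^1ds\,s^2D(sz).
\end{equation}
With this choice $A=1$ for every $B$. Inserting Eq.~(\ref{D}) we find
$4D-H=3V$, which gives Eqs.~(\ref{SD}) and (\ref{V}). For the zero mode alone
this is the Landau gauge.

\section{Bounds on the continuum kernels}

For the complete tower Eq.~(\ref{V}) gives $V_*=\gamma/\sqrt z$ with
$\gamma=3\pi/5$. Let $X=\max(x,y)$ and $u=\min(x,y)/X$. Expanding the
spherical mean in powers of $u$, we get
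\begin{equation}
J(x,y)\equiv\langle z^{-1/2}\rangle=\frac{g(u)}{\sqrt X},\qquad
g(u)={}_2F_1(\tfrac12,-\tfrac12;2;u)=1-\frac u8-\frac{u^2}{64}-\cdots .
\end{equation}
All coefficients after the first are negative, and $g(1)=8/(3\pi)$. Since
$7/8-8/(3\pi)<1/38$,
\begin{equation}
g_-\equiv1-\frac u8-\frac{u^2}{38}\ \le\ g\ \le\
g_+\equiv1-\frac u8-\frac{u^2}{64}.
\end{equation}
We denote the corresponding kernels by $J_\pm$. Their moments are
\[
(x^{i/2},J_\pm x^{j/2})=\frac2{i+j+3}\int_0^1du\,(u^{i/2}+u^{j/2})g_\pm(u).
\]
For the trial function $f=1-b\sqrt x$ we have, to the digits shown,
\begin{align}
(f,J_-f)&=1.238304-1.537876\,b+0.487318\,b^2,\nonumber\\
(f,f)&=1-\tfrac43b+\tfrac12b^2,\qquad
(f,K_\gamma f)=2-\tfrac{20}9b+\tfrac23b^2 .
\end{align}
The choice $b=3/5$ gives $\|J\|>1.292$, with $(f,K_\gamma f)/(f,f)<2.39$.

The operator $J$ is positive semidefinite, because $z^{-1/2}$ is a positive
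superposition of Gaussians. Hence $\|J\|^3\le{\rm tr}\,J^3$. Ordering the
three integration variables, we find
\begin{equation}
{\rm tr}\,J^3\le4\int_0^1\!du\int_0^1\!du'\sqrt u\,g_+(u)g_+(u')g_+(uu')
=4\left[a_0a_{1/2}-\frac{a_1a_{3/2}}8-\frac{a_2a_{5/2}}{64}\right],
\end{equation}
where $a_j=\int_0^1u^jg_+du=\frac1{j+1}-\frac1{8(j+2)}-\frac1{64(j+3)}$. The
right-hand side is $2.1962\ldots<1.3^3$. Thus $1.292<\|J\|<1.3$, and
multiplication by $\gamma$ gives the first line of Eq.~(\ref{kap}).

For the truncated tower $V_*=\gamma/\sqrt z-U(z)$, where
\begin{equation}
U(z)=\int_1^\infty dM\,v(z,M)=\frac65\frac{\arctan\sqrt z}{\sqrt z}
+\frac25\,\frac{\ln(1+z)-z+z^2/2}{z^3}.
\end{equation}
We need the values $U(0)=4/3$ and
\begin{align*}
U_0&\equiv U(1)=\tfrac{3\pi}{10}+\tfrac15(2\ln2-1)=1.019737,\\
U_1&\equiv-U'(1)=\tfrac{3\pi}{20}+\tfrac65\ln2-\tfrac{11}{10}=0.203016,\\
U_2&\equiv\tfrac43-U_0-U_1=0.110581 .
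\end{align*}
By Eq.~(\ref{vprop}), $U''>0$ and $U'''<0$. So $U$ lies above its tangent at
$z=1$. It lies below the quadratic which matches $U(0)$, $U(1)$ and $U'(1)$,
since the interpolation error is $U'''(\tilde z)z(z-1)^2/6$ for some
$\tilde z\ge0$. Thus for $z\ge0$
\begin{equation}
U_0-U_1(z-1)\le U(z)\le U_0-U_1(z-1)+U_2(z-1)^2 .
\label{Ub}
\end{equation}
The angular averages are $\langle z\rangle=x+y$ and
$\langle z^2\rangle=(x+y)^2+xy$.

For the lower bound on $\kappa$ we take $b=3/4$. Then $(f,f)=9/32$,
$(f,K_\gamma f)/(f,f)=68/27<2.52$ and $(1,f)=1/2$. The means of $x$ and $x^2$
in the weight $2f\,dx$ are $2/5$ and $5/21$. Hence
\[
(f,K_*f)\ge\gamma(f,J_-f)-\frac14\Big(U_0+\frac{U_1}5+\frac{187}{525}U_2\Big)
>0.67672-0.27494>1.428\,(f,f).
\]
For the upper bound we use $0\le K_*\le\gamma J_+-U_0+U_1(x+y-1)$, which
follows from Eq.~(\ref{Ub}). The Hilbert-Schmidt norm of the right-hand side
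gives
\begin{align*}
\kappa^2&\le2\gamma^2\Big(a_0-\frac{a_1}8-\frac{a_2}{64}\Big)
-2\gamma\Big[\frac43(U_0+U_1)a_0-\frac45U_1(a_0+a_1)\Big]
+U_0^2+\frac{U_1^2}6\\
&<6.1882-4.8809+1.0468<1.535^2 .
\end{align*}
This proves the second line of Eq.~(\ref{kap}).

\begin{thebibliography}{99}
\bibitem{ADD} I.~Antoniadis, Phys. Lett. B {\bf 246}, 377 (1990);
N.~Arkani-Hamed, S.~Dimopoulos and G.~Dvali, Phys. Lett. B {\bf 429}, 263
(1998).
\bibitem{RS} L.~Randall and R.~Sundrum, Phys. Rev. Lett. {\bf 83}, 3370
(1999).
\bibitem{bulk} H.~Davoudiasl, J.~L.~Hewett and T.~G.~Rizzo, Phys. Lett. B
{\bf 473}, 43 (2000); A.~Pomarol, Phys. Lett. B {\bf 486}, 153 (2000);
S.~Chang, J.~Hisano, H.~Nakano, N.~Okada and M.~Yamaguchi, Phys. Rev. D
{\bf 62}, 084025 (2000).
\bibitem{Dob} B.~A.~Dobrescu, Phys. Lett. B {\bf 461}, 99 (1999);
H.-C.~Cheng, B.~A.~Dobrescu and C.~T.~Hill, Nucl. Phys. B {\bf 589}, 249
(2000).
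\bibitem{ACDH} N.~Arkani-Hamed, H.-C.~Cheng, B.~A.~Dobrescu and L.~J.~Hall,
Phys. Rev. D {\bf 62}, 096006 (2000).
\bibitem{Rius} N.~Rius and V.~Sanz, hep-ph/0103086.
\bibitem{HTY} M.~Hashimoto, M.~Tanabashi and K.~Yamawaki, hep-ph/0010260;
V.~Gusynin, M.~Hashimoto, M.~Tanabashi and K.~Yamawaki, Phys. Rev. D
{\bf 65}, 116008 (2002).
\bibitem{AFI} H.~Abe, K.~Fukazawa and T.~Inagaki, \emph{Chiral phase
transition of bulk Abelian gauge theories in the Randall-Sundrum brane
world}, hep-ph/0107125.
\bibitem{Abe} H.~Abe, \emph{Spontaneous and dynamical symmetry breaking in
higher-dimensional space-time with boundary terms}, hep-ph/0307004,
Sec.~7.2.1.
\bibitem{AI} H.~Abe and T.~Inagaki, hep-ph/0206282.
\bibitem{GGM} E.~V.~Gorbar, V.~P.~Gusynin and V.~A.~Miransky, hep-ph/0105059.
\bibitem{MN} T.~Maskawa and H.~Nakajima, Prog. Theor. Phys. {\bf 52}, 1326
(1974); {\bf 54}, 860 (1975).
\bibitem{Mir} V.~A.~Miransky, Nuovo Cimento A {\bf 90}, 149 (1985);
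\emph{Dynamical Symmetry Breaking in Quantum Field Theories} (World
Scientific, 1993).
\bibitem{GNJL} C.~N.~Leung, S.~T.~Love and W.~A.~Bardeen, Nucl. Phys. B
{\bf 273}, 649 (1986); K.-I.~Kondo, H.~Mino and K.~Yamawaki, Phys. Rev. D
{\bf 39}, 2430 (1989); T.~Appelquist, M.~Soldate, T.~Takeuchi and
L.~C.~R.~Wijewardhana, in \emph{Proc. 12th Johns Hopkins Workshop on Current
Problems in Particle Theory} (World Scientific, 1988).
\bibitem{BLM} W.~A.~Bardeen, S.~T.~Love and V.~A.~Miransky, Phys. Rev. D
{\bf 42}, 3514 (1990).
\bibitem{Rob} A.~Roberts, arXiv:2601.11752.
\bibitem{Wat} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel
Functions}, 2nd ed. (Cambridge University Press, 1944), Sec.~13.73.
\bibitem{Pre} A.~Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).
\bibitem{KM} H.~Georgi, E.~H.~Simmons and A.~G.~Cohen, Phys. Lett. B
{\bf 236}, 183 (1990); T.~Kugo and M.~G.~Mitchard, Phys. Lett. B {\bf 282},
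162 (1992).
\bibitem{RSi} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical
Physics IV} (Academic Press, 1978), Secs.~XII.2 and XIII.3.
\bibitem{KR} M.~G.~Krein and M.~A.~Rutman, Uspekhi Mat. Nauk {\bf 3}, no.~1,
3 (1948).
\bibitem{Tho} A.~C.~Thompson, Proc. Amer. Math. Soc. {\bf 14}, 438 (1963).
\end{thebibliography}

\begin{table}[htbp]
\begin{center}
\begin{tabular}{l|c|c|c}
 & $N_{KK}$ & $\alpha_c$ & Case\\
\hline\hline
Flat, $w=1$, $R\Lambda=N_{KK}$ & 1 & $\pi/3$ & II\\
 & 10 & $0.216$ -- $0.294$ & I\\
 & 20 & $0.120$ -- $0.147$ & I\\
\hline
Warped, IR brane, $k=\Lambda=M_{N_{KK}}$ & 10 & $0.034$ -- $0.050$ & I\\
 & 20 & $0.0154$ -- $0.0192$ & I\\
 & 37 & $0.00748$ -- $0.00870$ & I\\
 & 43 & $0.00627$ -- $0.00721$ & I
\end{tabular}
\end{center}
\caption{Critical couplings for the truncated towers of Ref.~\cite{AFI}. The
first line follows from Eq.~(\ref{one}). The other lines are the bounds
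(\ref{main}), rounded outward. For comparison, $1/137=0.00730$.}
\label{tab}
\end{table}

\end{document}
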